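\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ind}[1]{\mathbb{I}_{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Weak}{\mathcal{C}^{\mathrm{weak}}_{L(G)}}
\newcommand{\Strong}{\mathcal{C}^{\mathrm{strong}}_{L(G)}}
\newcommand{\thw}{\theta^{\mathrm{weak}}}
\newcommand{\ths}{\theta^{\mathrm{strong}}}
\newcommand{\psite}{p_{\mathrm{site}}}
\newcommand{\pmax}{p_{\max}}

\title{Shearer's measure on paths and\\ degree-free domination of site percolation}
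\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a $1$-independent bond percolation with edge probabilities at least $p>3/4$ on a locally finite graph, with no bound on the degrees. We show that any two sets of vertices are at least as likely to be connected, and to be connected within any given distance, as in independent site percolation with a parameter $\theta(p)>0$. This parameter depends on $p$ alone and tends to $1$ as $p\to1$. The value $3/4$ is optimal. For inhomogeneous edge probabilities we need Shearer's measure to exist, with a margin, only along the paths of the graph, whereas stochastic domination needs it on the whole line graph. It follows that all sufficiently dense $1$-independent bond percolations on a graph percolate iff its site percolation threshold is less than $1$.
\end{abstract}

\paragraph{Keywords:} $1$-independent percolation, site percolation, stochastic domination, Shearer's measure, unbounded degree, relative entropy.

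\paragraph{MSC 2020:} 60K35 (primary), 60E15, 82B43, 05D40.

\tableofcontents

\section{Introduction}
\label{sec:intro}

Many renormalisation arguments in percolation end with a random subgraph in which every edge is likely to be open and vertex-disjoint sets of edges are independent \cite{BBW}. Such a model is called \emph{$1$-independent}. One then wants to find long open paths in it by comparison with an independent model. We ask how large the edge probability $p$ has to be for such a comparison to hold on \emph{every} graph.

The standard comparison is the theorem of Liggett, Schonmann \& Stacey \cite{LSS}. On a graph of bounded degree the model stochastically dominates a product measure, once $p$ is close enough to $1$ in terms of the degree. Temmel \cite{Temmel} found the exact range of this statement: domination of a non-trivial product measure is guaranteed iff the critical functions of Shearer's measure \cite{Shearer} on the dependency graph are positive. A single vertex of degree $\Delta$ already forces $p>1-1/\Delta$. Thus stochastic domination says nothing about graphs of unbounded degree, and nothing uniform about families of graphs. Panagiotis \& Severo \cite{PS}, for instance, had to avoid it in order to bound critical probabilities uniformly over Cayley graphs.

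For percolation itself, bounds free of the degree are known in special geometries. Balister \& Bollob\'as \cite{BB} determined the threshold above which every $1$-independent model on a given tree percolates. Mathieu \& Temmel \cite{MT} extended this to longer ranges of dependence and explained the answer by Shearer's measure along a ray. There are also results for $\ZZ^d$ and the hypercube \cite{BJSS}, for $\ZZ^2\times K_n$ \cite{FP}, and for paths and complete graphs \cite{DFH}. Each of these proofs relies on the structure of the graph at hand.

We prove a comparison that holds on all graphs. If $p>3/4$, then distances between sets of vertices in a $1$-independent model are stochastically smaller than in independent site percolation with a parameter $\theta(p)>0$. The parameter does not depend on the graph and tends to $1$ with $p$. For $p\le3/4$ there is no such parameter. The number $3/4$ is the critical value of Shearer's measure on $\ZZ$. So, once the test events are connections, the condition on the whole dependency graph in \cite{Temmel} gives way to a condition on single paths. As a consequence, the $1$-independent percolation threshold of a locally finite graph is less than $1$ iff its site percolation threshold is. To our knowledge this equivalence was available only for graphs of bounded degree, for trees and for particular examples.

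The proof explores the site percolation cluster one vertex at a time and follows a submartingale. Its value is given by the least relative entropy needed to make each vertex on the frontier of the exploration unlikely to be reached in the dependent model. This quantity is the new ingredient, and the other ingredients are borrowed. Thinning by an auxiliary product field is the device of \cite{AP,LSS,Temmel}. Exploration is a classical way of comparing site and bond percolation \cite{GS}. Connection probabilities replace stochastic domination in the interpolation arguments of \cite{AG,DGRSY,PS}. Minimising relative entropy under linear constraints is Csisz\'ar's $I$-projection \cite{Csiszar}.

Section \ref{sec:setup} states the problem and section \ref{sec:primer} collects what we need about Shearer's measure. The results are in section \ref{sec:results} and the main proofs in section \ref{sec:proofs}. Section \ref{sec:high} treats $p$ close to $1$. Section \ref{sec:trees} shows that the formula of Balister \& Bollob\'as for trees is not an upper bound on general graphs.

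\section{Setup and problem statement}
\label{sec:setup}

All graphs $G=(V,E)$ are simple, countable and locally finite. A \emph{path} $\pi$ is a finite sequence of distinct vertices, consecutive ones being adjacent. Its \emph{length} $|\pi|$ is its number of edges and may be $0$. We write $q=1-p$ and $q_e=1-p_e$ throughout. Logarithms are natural.

A \emph{bond field} on $G$ is a random element $Y$ of $\{0,1\}^E$. The edge $e$ is \emph{open} iff $Y_e=1$. The field is \emph{$1$-independent} iff $Y_{E_1}$ and $Y_{E_2}$ are independent whenever no edge of $E_1$ shares a vertex with an edge of $E_2$. We use the two dependency classes of \cite{LSS,Temmel}, with the line graph $L(G)$ as dependency graph. For $\vec p\in[0,1]^E$ the \emph{weak class} $\Weak(\vec p)$ consists of the bond fields with
\begin{equation}\label{eq:weak}
 \forall\,e\in E:\qquad
 \PP\bigl(Y_e=0\,\big|\,(Y_f)_{f\cap e=\emptyset}\bigr)\le q_e
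 \quad\text{almost surely.}
\end{equation}
The \emph{strong class} $\Strong(\vec p)$ consists of the $1$-independent fields with $\PP(Y_e=1)=p_e$ for all $e$. Every $1$-independent field with marginals at least $\vec p$ lies in the weak class. A scalar $p$ stands for the constant vector.

\emph{Site percolation} with parameter $\theta$ is a family $\eta=(\eta_v)_{v\in V}$ of independent Bernoulli$(\theta)$ variables. Its law is $\Pi_\theta^V$. For $A,B\subseteq V$ let $d_Y(A,B)$ be the least length of a path from $A$ to $B$ with all edges open. Let $d_\eta(A,B)$ be the least length of a path from $A$ to $B$ with $\eta=1$ on all its vertices, endpoints included. Each is $\infty$ if there is no such path.

\begin{Def}\label{def:dom}
The bond field $Y$ \emph{path-dominates} $\Pi_\theta^V$ iff
\begin{equation}\label{eq:dom}
 \forall\,A,B\subseteq V,\ \forall\,n\ge0:\qquad
 \PP\bigl(d_Y(A,B)\le n\bigr)\ge\Pi_\theta^V\bigl(d_\eta(A,B)\le n\bigr)\,.
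\end{equation}
\end{Def}

Letting $n\to\infty$ in \eqref{eq:dom} compares the probabilities that $A$ and $B$ are connected. Let $C_Y(o)$ and $C_\eta(o)$ be the clusters of a vertex $o$. Taking for $B$ the complements of growing balls gives
\begin{equation}\label{eq:infinite}
 \PP\bigl(|C_Y(o)|=\infty\bigr)\ge\Pi_\theta^V\bigl(|C_\eta(o)|=\infty\bigr)\,.
\end{equation}
Taking for $B$ an independent random set of density $1-e^{-h}$ gives $\EE\,e^{-h|C_Y(o)|}\le\EE\,e^{-h|C_\eta(o)|}$ for all $h>0$.

Both classes are stable under restriction to subgraphs. Both events in \eqref{eq:dom} are increasing unions of the same events in finite induced subgraphs. Hence \emph{it suffices to prove \eqref{eq:dom} on finite graphs}.

Our \emph{main question} is whether path-domination holds with a parameter that depends neither on the field nor on the graph. Put
\begin{equation}\label{eq:theta}
 \thw(p):=\max\bigl\{\theta:\ \text{for every $G$, every $Y\in\Weak(p)$ path-dominates $\Pi_\theta^V$}\bigr\}
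\end{equation}
and define $\ths(p)$ likewise. The maxima exist, because $\theta=0$ always qualifies and the right-hand side of \eqref{eq:dom} is continuous in $\theta$ on finite graphs. Clearly $\thw\le\ths$.

\section{A primer on Shearer's measure on paths}
\label{sec:primer}

On the edges of a finite graph $G$, Shearer's measure \cite{Shearer} is the signed $1$-independent measure with marginals $\vec p$ under which the closed edges form a matching. The mass it gives to the all-open configuration is the \emph{critical function}
\begin{equation}\label{eq:Xi}
 \Xi_G(\vec q):=\sum_{M\text{ matching of }G}\ \prod_{e\in M}(-q_e)\,.
\end{equation}
It is a probability measure iff the critical functions of all subgraphs are non-negative; see \cite{SS} and \cite[section 3]{Temmel}. By \cite[theorem 2]{Temmel}, every field in $\Weak(\vec p)$ stochastically dominates a non-trivial product measure iff the critical function of every finite subgraph of $G$ is positive. A star with $\Delta$ edges has critical function $1-\Delta q$, which is the obstruction mentioned in the introduction. We quote one further fact.

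\begin{Lem}[{\cite[proof of theorem 1]{Shearer}, \cite[section 5.2]{Temmel}}]\label{lem:shearer}
If $G$ is finite and $\Xi_G(\vec q)\le0$, then some $Y\in\Strong(\vec p)$ almost surely has a closed edge.
\end{Lem}

From now on we only evaluate critical functions on paths. Let the path $\pi'$ extend the path $\pi$ by an edge $e$ at its end, and let $\pi''$ be $\pi$ without its last vertex. Sorting the matchings by whether they contain $e$ gives
\begin{equation}\label{eq:rec}
 \Xi_{\pi'}(\vec q)=\Xi_\pi(\vec q)-q_e\,\Xi_{\pi''}(\vec q)\,,
\end{equation}
where a graph without edges has critical function $1$. For the constant vector $q=1/4$ this yields $\Xi_\pi=(|\pi|+2)/2^{|\pi|+1}>0$.

Say that $\vec p$ has \emph{margin} $\lambda\ge1$ on $G$ iff $\Xi_\pi(\lambda\vec q)>0$ for every path $\pi$ of $G$. A constant $p\in(3/4,1)$ has margin $1/(4q)$ on every graph. The proof uses the margin through the following objects.

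\begin{Def}\label{def:thresholds}
Let $0<\gamma\le1/4$. A \emph{threshold function with gap $\gamma$} is a map $y$ from the paths of $G$ to $[0,1-\gamma]$ such that
\begin{equation}\label{eq:gap}
 y(\pi')\bigl(1-y(\pi)\bigr)\ge q_e+\gamma
\end{equation}
whenever $\pi'$ extends $\pi$ by the edge $e$ at its end.
\end{Def}

\begin{Lem}\label{lem:thresholds}
For constant $p>3/4$, the function $y\equiv1/2$ is a threshold function with gap $p-3/4$. If $\vec p$ has margin $\lambda>1$, then there is a threshold function with gap $(1-\lambda^{-1/2})^2/4$.
\end{Lem}

\begin{proof}
The first claim is immediate. For the second, put $\alpha:=1$ on paths of length $0$ and $\alpha(\pi'):=\Xi_{\pi'}(\lambda\vec q)/\Xi_\pi(\lambda\vec q)$ otherwise. By \eqref{eq:rec} we have $0<\alpha\le1$ and
\[
 \bigl(1-\alpha(\pi')\bigr)\alpha(\pi)=\lambda q_e\,.
\]
Let $r:=\lambda^{-1/2}$, $b:=(1-r)/2$ and $y:=b+r(1-\alpha)$. Then $1-y=b+r\alpha\ge b^2$, and the left-hand side of \eqref{eq:gap} is at least $b^2+r^2\lambda q_e=b^2+q_e$.
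\end{proof}

\section{Main results and discussion}
\label{sec:results}

The following theorem determines the parameters for which a comparison free of the graph exists.

\begin{Thm}\label{thm:main}
If $p\le3/4$, then $\thw(p)=\ths(p)=0$. If $3/4<p<1$, then
\begin{equation}\label{eq:main}
 \max\left\{\frac{(p-3/4)^6}{144^2},\ 1-4q^{1/4}\log\frac1q\right\}
 \le\thw(p)\le\ths(p)\le\sqrt{4p-3}\,.
\end{equation}
In particular, $\thw(p)>0$ iff $p>3/4$, and $\thw(p)\to1$ as $p\to1$.
\end{Thm}

The upper bounds are proved in section \ref{sec:nondom}, the first lower bound in section \ref{sec:dom} and the second one in section \ref{sec:high}. The inhomogeneous version shows where the value $3/4$ comes from.

\begin{Thm}\label{thm:inhom}
If $\vec p$ has margin $\lambda>1$ on $G$, then every $Y\in\Weak(\vec p)$ path-dominates $\Pi_\theta^V$ with
\begin{equation}\label{eq:inhom}
 \theta=10^{-8}\bigl(1-\lambda^{-1/2}\bigr)^{12}\,.
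\end{equation}
The same holds on every subgraph of $G$. If $\vec p$ does not have margin $1$, then some subgraph of $G$ carries a field of the strong class that path-dominates no site percolation with $\theta>0$.
\end{Thm}

Margin $1$ is not enough, as the case $p=3/4$ of theorem \ref{thm:main} shows. In fact the transition at $3/4$ is \emph{continuous}. This differs from stochastic domination on an infinite connected graph, where the dominated parameter jumps \cite{LSS,Temmel}.

Three natural strengthenings of theorem \ref{thm:main} fail for $p$ arbitrarily close to $1$.
\begin{itemize}
\item \emph{Connections cannot be replaced by all increasing events.} Colour the vertices of $K_{k+1}$ independently and uniformly with $k$ colours, and open the edges between different colours. Then $p=1-1/k$, but some edge is always closed.
\item \emph{Site percolation cannot be replaced by bond percolation.} Let $A$ and $B$ each consist of half the leaves of a large star. Let all $Y_e$ equal one Bernoulli$(p)$ variable. Then $Y$ connects $A$ to $B$ with probability $p$, while bond percolation with any fixed positive parameter does so with probability close to $1$.
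\item \emph{The range of dependence cannot be increased.} In a large complete bipartite graph with sides $A$ and $B$, any two edges meet or are joined by an edge. So the field with all $Y_e$ equal is $2$-independent. Site percolation connects $A$ to $B$ with probability close to $1$.
\end{itemize}

We do not determine $\thw(p)$ for $3/4<p<1$, and we know of no example that improves on the upper bound in \eqref{eq:main}. The constants in the lower bounds are not optimised. In particular they do not improve the numerical bounds for $\ZZ^d$ in \cite{BJSS}.

\subsection{Consequences for critical probabilities}
\label{sec:consequences}

Let $G$ be infinite and connected, with site percolation threshold $\psite(G)$. Following \cite{BB}, let $\pmax(G)$ be the supremum of those $p$ for which some $1$-independent bond field with marginals at least $p$ almost surely has no infinite cluster.

\begin{Cor}\label{cor:pmax}
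For every $t<1$ there is a $\Phi(t)<1$ such that $\psite(G)\le t$ implies $\pmax(G)\le\Phi(t)$. Every infinite, connected, locally finite graph satisfies
\begin{equation}\label{eq:iff}
 \pmax(G)<1\quad\Longleftrightarrow\quad\psite(G)<1
\end{equation}
and
\begin{equation}\label{eq:small}
 \pmax(G)\le\tfrac34+6\,\psite(G)^{1/6}\,.
\end{equation}
\end{Cor}

\begin{proof}
By \eqref{eq:infinite}, $\thw(p)>\psite(G)$ implies $\pmax(G)\le p$. The two lower bounds in \eqref{eq:main} then give the existence of $\Phi(t)$ and, since $144^2<6^6$, the bound \eqref{eq:small}. Conversely, the field $Y_{uv}:=\eta_u\eta_v$ is $1$-independent with marginals $\theta^2$. Hence $\pmax(G)\ge\psite(G)^2$.
\end{proof}

The constant $3/4$ in \eqref{eq:small} is best possible, since $\pmax=3/4$ on all trees of branching number at least $2$ \cite{BB}.

Corollary \ref{cor:pmax} turns every uniform bound for site percolation into one for dependent percolation. For example, there is an $\varepsilon_0>0$ such that $\psite(G)\le1-\varepsilon_0$ for every Cayley graph $G$ of superlinear growth \cite[theorem 1.1]{PS}. We obtain

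\begin{Cor}\label{cor:cayley}
There is a universal $p_0<1$ such that $\pmax(G)\le p_0$ for every locally finite Cayley graph $G$ of superlinear growth.
\end{Cor}

\section{Proofs}
\label{sec:proofs}

The upper bounds come from an explicit field on a subdivided star, given in section \ref{sec:nondom}.

For the lower bounds we explore the $\eta$-cluster of $B$ and keep the field $Y$ on the unexplored region. Consider the changes of the law of $Y$ that make each frontier vertex $v$ unlikely to be reached from $A$, meaning that its conditional probability is at most a threshold $y_v$. Suppose that such a change leaves a neighbour $u$ of $v$ reached with probability above $y_u$. Then it closes the edge $uv$ with probability at least $y_u(1-y_v)$, which exceeds $q_{uv}$ by \eqref{eq:gap}. This costs a fixed amount of entropy, and deleting $u$ and $v$ recovers that amount. So either the frontier can move past $v$ at no cost, or there is a definite gain when $\eta_v=0$. Only one neighbour of $v$ enters this alternative, which is why the degree plays no role. Section \ref{sec:weights} sets this up and section \ref{sec:dom} carries it out.

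\subsection{Tools for relative entropy}
\label{sec:tools}

Let $\Omega$ be finite. Write $H(\mu|\nu):=\sum_\omega\mu(\omega)\log\frac{\mu(\omega)}{\nu(\omega)}$ for the relative entropy of two probability measures. Write $D(a\|b)$ for that of Bernoulli$(a)$ with respect to Bernoulli$(b)$. We use the data processing inequality and Pinsker's inequality \cite{CT}: for every event $F$, and every function $f$ with values in an interval of length $c$,
\begin{gather}
 H(\mu|\nu)\ge D\bigl(\mu(F)\|\nu(F)\bigr)\,,\label{eq:dpi}\\
 |\EE_\mu f-\EE_\nu f|\le c\sqrt{H(\mu|\nu)/2}\,.\label{eq:pinsker}
\end{gather}
Pinsker's inequality, and the bound $\log2$ on the binary entropy, give
\begin{equation}\label{eq:binary}
 D(a\|b)\ge2(a-b)^2
 \qquad\text{and}\qquad
 D(a\|b)\ge a\log\frac1{b'}-\log2
 \quad\text{for }b'\ge b,\ b'>0\,.
\end{equation}

Fix a probability measure $\PP$ on $\Omega$. \emph{All probability measures below are absolutely continuous with respect to $\PP$.} The \emph{weight} of $\mu$ is
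\[
 W(\mu):=e^{-H(\mu|\PP)}\in(0,1]\,.
\]
For instance, $\PP(\,\cdot\,|F)$ has weight $\PP(F)$. Let $\mu_1,\mu_2$ be carried by disjoint events and let $a_1,a_2>0$ sum to $1$. A direct calculation and the inequality of the weighted means give
\begin{equation}\label{eq:mix}
 W(a_1\mu_1+a_2\mu_2)
 =\prod_{i=1}^2\Bigl(\frac{W(\mu_i)}{a_i}\Bigr)^{a_i}
 \le W(\mu_1)+W(\mu_2)\,,
\end{equation}
with equality iff $(a_1,a_2)$ is proportional to $(W(\mu_1),W(\mu_2))$.

For a $\sigma$-algebra $\cG$ define $\mu^{\cG}(F):=\EE_\mu[\PP(F|\cG)]$. This measure agrees with $\mu$ on $\cG$ and redraws everything else from $\PP$. The chain rule for relative entropy reads
\begin{equation}\label{eq:chain}
 W(\mu^{\cG})=W(\mu)\,e^{H(\mu|\mu^{\cG})}\,.
\end{equation}

\subsection{Nondomination}
\label{sec:nondom}

An \emph{$\ell$-spider} consists of finitely many paths of length $\ell\ge1$, the \emph{legs}, which start at a common \emph{centre} and are otherwise disjoint. Each leg is called either left or right. For $q\le1/4$ define $z_0:=0$ and $z_{j+1}:=q/(1-z_j)$. This sequence increases to the smaller root of $z(1-z)=q$. Hence $z_j\le1/2$ and
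\begin{equation}\label{eq:z}
 \lim_{j\to\infty}(1-2z_j)=\sqrt{4p-3}\,.
\end{equation}
On each leg, the next construction is the usual two-state realisation of Shearer's measure on a path; compare \cite{LSS,BB,MT}. The point is that the centre can play the same role towards both sides on disjoint events.

\begin{Lem}\label{lem:spider}
Let $G$ be an $\ell$-spider and $p\ge3/4$. There is a $Y\in\Strong(p)$ under which the probability that some left leg and some right leg are both entirely open is at most $1-2z_\ell$.
\end{Lem}

\begin{proof}
Let the centre be \emph{left-blocking}, \emph{right-blocking} or \emph{neutral} with probabilities $z_\ell$, $z_\ell$ and $1-2z_\ell$. Independently, \emph{mark} each vertex at distance $i\ge1$ from the centre with probability $z_{\ell-i}$. On the left legs the centre counts as marked iff it is left-blocking, and on the right legs iff it is right-blocking. Close an edge iff its endpoint nearer to the centre is marked and its other endpoint is not.

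Each edge is a function of the independent states of its endpoints, so the field is $1$-independent. Each edge is closed with probability $z_{j+1}(1-z_j)=q$, for the appropriate $j$. The end of a leg is never marked. So a blocking centre forces a closed edge on every leg of the corresponding side.
\end{proof}

\begin{Prop}\label{prop:nondom}
We have $\ths(p)\le\sqrt{4p-3}$ for $p\ge3/4$, and $\ths(p)=0$ for $p\le3/4$.
\end{Prop}

\begin{proof}
Let $p\ge3/4$ and suppose that $\theta:=\ths(p)>0$. Take an $\ell$-spider with $N$ legs on each side. Let $A$ and $B$ be the ends of the left and of the right legs. Lemma \ref{lem:spider} and \eqref{eq:dom} give
\[
 \theta\bigl(1-(1-\theta^\ell)^N\bigr)^2\le1-2z_\ell\,.
\]
Let $N\to\infty$, then $\ell\to\infty$, and use \eqref{eq:z}. For $p<3/4$, take the fields with parameter $3/4$ and close further edges independently to reach the marginal $p$. This only lowers connection probabilities, so the same argument gives $\ths(p)=0$.
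\end{proof}

The last statement of theorem \ref{thm:inhom} follows from lemma \ref{lem:shearer}. Apply it to a path $\pi$ with $\Xi_\pi(\vec q)\le0$, and take for $A$ and $B$ the two ends of $\pi$.

\subsection{Blocking weights}
\label{sec:weights}

Until the end of section \ref{sec:high}, fix a finite graph $G$, a field $Y\in\Weak(\vec p)$, sets $A,B\subseteq V$ and an integer $n\ge0$. The construction has three parameters, to be chosen later: numbers $s\in(0,1)$ and $\Lambda>0$, and a non-negative function $y$ on the paths of $G$.

Let $\sigma=(\sigma_v)_{v\in V}$ be an auxiliary field with law $\Pi_s^V$, independent of $Y$. It is unrelated to $\eta$. Its purpose is to let us delete one vertex at a known price. From now on $\PP$ is the law of $(Y,\sigma)$ on $\Omega:=\{0,1\}^E\times\{0,1\}^V$. For $X\subseteq V$ let $\cF_X$ be the $\sigma$-algebra generated by the variables
\begin{equation}\label{eq:generators}
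 \sigma_x\quad(x\in X)
 \qquad\text{and}\qquad
 \sigma_x\sigma_{x'}Y_{xx'}\quad(x,x'\in X,\ xx'\in E)\,.
\end{equation}
Note that $\cF_X$ does not see the edges at a vertex $x$ with $\sigma_x=0$.

A \emph{state} $S$ consists of two disjoint sets $X,K\subseteq V$ and, for each $v\in K$, a path $\pi_v$ from $B$ to $v$ that avoids $X$. We think of $X$ as the unexplored region and of $K$ as the frontier. For $v\in K$ put $y_v:=y(\pi_v)$. Let $T_v$ be the indicator that there is a path $x_0,\dotsc,x_j$ with all edges open and with
\begin{equation}\label{eq:T}
 x_0\in A,\qquad x_j=v,\qquad j+|\pi_v|\le n,\qquad
 x_i\in X\text{ and }\sigma_{x_i}=1\text{ for all }i<j\,.
\end{equation}
The variable $T_v$ does not depend on $\sigma_v$. Call $v$ \emph{terminal} iff $v\in A$ and $|\pi_v|\le n$. In that case $T_v\equiv1$. Finally put
\begin{equation}\label{eq:g}
 g_v:=\sigma_v(T_v-y_v)+\Lambda(\sigma_v-s)\,.
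\end{equation}

\begin{Def}\label{def:block}
A probability measure $\nu$ \emph{blocks} the state $S$ iff
\begin{equation}\label{eq:block}
 \forall\,v\in K,\ \forall\,R\in\cF_X:\qquad\EE_\nu[\Ind{R}\,g_v]\le0\,.
\end{equation}
The \emph{blocking weight} of an event $F\in\cF_X$ is
\[
 \psi_S(F):=\max\{W(\nu):\ \nu\text{ blocks }S\text{ and }\nu(F)=1\}\,,
\]
with $\max\emptyset:=0$. A measure attaining the maximum is \emph{optimal} for $(S,F)$.
\end{Def}

By compactness, an optimal measure exists whenever $\psi_S(F)>0$. Informally, \eqref{eq:block} asks that, given $\cF_X$, each frontier vertex is either reached with probability at most $y_v$ or has $\sigma_v=0$ more often than under $\PP$.

\begin{Lem}\label{lem:additive}
The set function $\psi_S$ is additive on $\cF_X$ and at most $1$. If $\nu$ is optimal for $(S,F)$ and $R\in\cF_X$, then
\begin{equation}\label{eq:proportional}
 \psi_S(F\cap R)=\nu(R)\,\psi_S(F)\,.
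\end{equation}
If moreover $\nu(R)>0$, then $\nu(\,\cdot\,|R)$ is optimal for $(S,F\cap R)$.
\end{Lem}

\begin{proof}
Condition \eqref{eq:block} is preserved by mixing and by conditioning on events of $\cF_X$. Let $F$ be the disjoint union of $F_1,F_2\in\cF_X$. If $\nu$ blocks $S$ and is carried by $F$, then \eqref{eq:mix} gives
\[
 W(\nu)\le\sum_{i:\,\nu(F_i)>0}W\bigl(\nu(\,\cdot\,|F_i)\bigr)\le\psi_S(F_1)+\psi_S(F_2)\,.
\]
If the right-hand side is positive, then it is attained: mix optimal measures for those $F_i$ with $\psi_S(F_i)>0$, in proportion to their weights. This proves additivity.

For optimal $\nu$, both inequalities above are therefore equalities. Equality in the second one shows that $\nu(\,\cdot\,|F_i)$ is optimal if $\nu(F_i)>0$, and that $\psi_S(F_i)=0$ otherwise. The equality case of \eqref{eq:mix} then gives $\psi_S(F_i)=\nu(F_i)\psi_S(F)$. Take $F_1=F\cap R$.
\end{proof}

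Now fix a state $S$ and a vertex $v\in K$. Let $U$ be the set of neighbours of $v$ in $X$. We define two \emph{successors} of $S$.
\begin{itemize}
\item The state $S^-$ has unexplored region $X$ and frontier $K\setminus\{v\}$.
\item The state $S^+$ has unexplored region $X^+:=X\setminus U$ and frontier $(K\setminus\{v\})\cup U$. For $u\in U$, the path $\pi_u$ is $\pi_v$ extended by the edge $vu$.
\end{itemize}
All other paths are kept. Write $\psi:=\psi_S$ and $\psi^-:=\psi_{S^-}$. Write $\psi^+:=\psi_{S^+}$ if $v$ is not terminal, and $\psi^+:=0$ if it is. A measure that blocks $S$ also blocks $S^-$, so
\begin{equation}\label{eq:monotone}
 \psi\le\psi^-\,.
\end{equation}

The next lemma shows that a drop from $\psi$ to $\psi^+$ is witnessed by a single neighbour of $v$.

\begin{Lem}\label{lem:neighbour}
Suppose that $v$ is not terminal. Let $F$ be an atom of $\cF_{X^+}$ with $\psi(F)>\psi^+(F)$, and let $\nu$ be optimal for $(S,F)$. Then there are $u\in U$ and $R\in\cF_X$ such that
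\begin{subequations}
\begin{gather}
 \sigma_u=1\quad\text{and}\quad T_v\ge Y_{uv}\qquad\text{on }R\,,\label{eq:Ra}\\
 \nu(R)>y_u\,a+\Lambda(s-a)\,,\qquad\text{where }a:=\nu(\sigma_u=1)\,.\label{eq:Rb}
\end{gather}
\end{subequations}
\end{Lem}

\begin{proof}
Denote the variables of the state $S^+$ by $T^+_w$ and $g^+_w$. As $W(\nu)>\psi^+(F)$, the measure $\nu$ does not block $S^+$. For $w\in K\setminus\{v\}$ we have $T_w^+\le T_w$, hence $g_w^+\le g_w$. Since also $\cF_{X^+}\subseteq\cF_X$, the conditions of $S^+$ at these vertices hold. So the condition fails at some $u\in U$. As $\nu$ is carried by a single atom of $\cF_{X^+}$, this means that $\EE_\nu[g_u^+]>0$. With $R:=\{\sigma_uT_u^+=1\}$ this is \eqref{eq:Rb}.

The event $R$ says that there is an open path from $A$ to $u$ inside $X^+\cup\{u\}\subseteq X$, of length at most $n-|\pi_v|-1$, with $\sigma=1$ on all its vertices. Thus $R\in\cF_X$. If the edge $uv$ is open, then it extends this path to one as in \eqref{eq:T}. This gives \eqref{eq:Ra}.
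\end{proof}

We also need three ways of building new blocking measures from old ones.

\begin{Lem}\label{lem:surgery}
Let $F\in\cF_{X^+}$ and let $\mu$ be a probability measure carried by $F$.
\begin{enumerate}
\item[(a)] Let $\mu^\circ$ be obtained from $\mu$ by replacing $\sigma_v$ with an independent Bernoulli$(s)$ variable. If $\mu$ blocks $S$, then $\mu^\circ$ blocks $S^-$, is carried by $F$, and
\[
 \psi^-(F)\ge W(\mu^\circ)=W(\mu)\,e^{H(\mu|\mu^\circ)}\,.
\]
\item[(b)] Let $u\in U$ and $\mu(\sigma_u=1)=1$. If $\mu$ blocks $S$, then
\[
 \psi(F\cap\{\sigma_u=0\})\ge\frac{1-s}{s}\,W(\mu)\,.
\]
\item[(c)] Let $u\in U$ and $\mu(\sigma_u=1)=1$, and put $\beta:=\mu(Y_{uv}=0)$. If $\mu$ blocks $S^-$, then there is a $b\le q_{uv}$ with
\[
 \psi^-(F\cap\{\sigma_u=0\})\ge\frac{1-s}{s}\,W(\mu)\,e^{D(\beta\|b)}\,.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Neither the events of $\cF_X$ nor the $g_w$ with $w\in K\setminus\{v\}$ depend on $\sigma_v$. Hence $\mu^\circ$ blocks $S^-$ and is carried by $F$. The formula for its weight is \eqref{eq:chain}, applied to the $\sigma$-algebra generated by all coordinates except $\sigma_v$.

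(b) Let $\phi:\Omega\to\Omega$ set $\sigma_u$ to $0$, and let $\mu_0$ be the image of $\mu$ under $\phi$. It is carried by $F\cap\{\sigma_u=0\}$, because $u\notin X^+$. On $\{\sigma_u=1\}$ the map $\phi$ is injective and multiplies $\PP$-probabilities by $(1-s)/s$. Hence
\[
 W(\mu_0)=\frac{1-s}{s}\,W(\mu)\,.
\]
Composed with $\phi$, each variable in \eqref{eq:generators} either stays the same or becomes $0$. So $R\in\cF_X$ implies $\phi^{-1}(R)\in\cF_X$. For $w\in K$ we have $T_w\circ\phi\le T_w$, and thus $g_w\circ\phi\le g_w$. Therefore
\[
 \EE_{\mu_0}[\Ind{R}\,g_w]\le\EE_\mu[\Ind{\phi^{-1}(R)}\,g_w]\le0\,,
\]
and $\mu_0$ blocks $S$.

(c) Define $\mu_0$ as in (b). By the same argument it blocks $S^-$. Let $\cG$ be generated by $\sigma$ and by the $Y_f$ with $f\cap\{u,v\}=\emptyset$, and put $\mu_1:=\mu_0^{\cG}$. The event $F\cap\{\sigma_u=0\}$ lies in $\cG$, so it carries $\mu_1$.

Let $R\in\cF_X$ and $w\in K\setminus\{v\}$. The function $\Ind{R}\,g_w$ involves no edge at $v$, since $v\notin X\cup\{w\}$. On $\{\sigma_u=0\}$ it involves no edge at $u$ either, by \eqref{eq:generators} and \eqref{eq:T}. On this event it thus agrees with a $\cG$-measurable function, and so it has the same mean under $\mu_0$ and $\mu_1$. Hence $\mu_1$ blocks $S^-$.

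By \eqref{eq:weak} and the independence of $\sigma$ and $Y$, we have $\PP(Y_{uv}=0|\cG)\le q_{uv}$. Thus $b:=\mu_1(Y_{uv}=0)\le q_{uv}$, while $\mu_0(Y_{uv}=0)=\beta$. Now \eqref{eq:chain} and \eqref{eq:dpi} give $W(\mu_1)\ge W(\mu_0)\,e^{D(\beta\|b)}$.
\end{proof}

\begin{Rem}
Part (c) is the only place where the hypothesis \eqref{eq:weak} is used.
\end{Rem}

\subsection{Domination}
\label{sec:dom}

Proposition \ref{prop:explore} reduces path-domination to an estimate for one step of an exploration. Proposition \ref{prop:step} proves that estimate.

\begin{Prop}\label{prop:explore}
Let $\theta\in[0,1]$. Suppose that for every state $S$, every $v\in K$ and every atom $F$ of $\cF_{X^+}$,
\begin{equation}\label{eq:step}
 \psi(F)>\psi^+(F)\quad\Longrightarrow\quad\psi(F)\le(1-\theta)\,\psi^-(F)\,.
\end{equation}
Then $\PP(d_Y(A,B)>n)\le\Pi_\theta^V(d_\eta(A,B)>n)$.
\end{Prop}

\begin{proof}
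On every atom $F$ we have $\psi(F)\le\theta\psi^+(F)+(1-\theta)\psi^-(F)$. This follows from \eqref{eq:monotone} if $\psi(F)\le\psi^+(F)$, and from \eqref{eq:step} otherwise. Summing over the atoms with lemma \ref{lem:additive} gives
\begin{equation}\label{eq:submartingale}
 \psi(\Omega)\le\theta\,\psi^+(\Omega)+(1-\theta)\,\psi^-(\Omega)\,.
\end{equation}

Let $S_0$ be the state with $K=B$, $X=V\setminus B$ and all paths $\pi_v$ of length $0$. We claim that
\begin{equation}\label{eq:start}
 \PP(d_Y(A,B)>n)\le\psi_{S_0}(\Omega)\,.
\end{equation}
We may assume that the event on the left has positive probability. Let $\nu$ be $\PP$ conditioned on it. Let $v\in B$. Under $\nu$ we have $T_v=0$, and $\sigma_v$ is a Bernoulli$(s)$ variable independent of $\cF_X$. So $\EE_\nu[\Ind{R}\,g_v]=-s\,y_v\,\nu(R)\le0$ for all $R\in\cF_X$. Thus $\nu$ blocks $S_0$, and \eqref{eq:start} follows.

Let $\eta$ have law $\Pi_\theta^V$. Starting from $S_0$, repeat the following while $K\neq\emptyset$. Choose $v\in K$ with $|\pi_v|$ minimal, breaking ties by a fixed order, and look at $\eta_v$.
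\begin{itemize}
\item If $\eta_v=0$, pass to $S^-$.
\item If $\eta_v=1$ and $v$ is not terminal, pass to $S^+$.
\item If $\eta_v=1$ and $v$ is terminal, stop and declare \emph{success}.
\end{itemize}
A chosen vertex leaves $X\cup K$ for good. So the procedure takes at most $|V|$ steps, and each step looks at a fresh variable $\eta_v$. Follow the value $\psi_S(\Omega)$ of the current state, and set it to $0$ upon success. By \eqref{eq:submartingale} this is a submartingale. It is bounded by $1$, so
\begin{equation}\label{eq:end}
 \psi_{S_0}(\Omega)\le\Pi_\theta^V(\text{no success})\,.
\end{equation}

It remains to see that $d_\eta(A,B)\le n$ implies success. Let $w_0,\dotsc,w_j$ be a path from $B$ to $A$ with $j\le n$ and $\eta=1$ on its vertices. Suppose that there is no success. Then every vertex that enters the frontier is eventually chosen, and the lengths $|\pi_v|$ of the chosen vertices never decrease. We show by induction that $w_i$ enters the frontier with $|\pi_{w_i}|\le i$. This is clear for $i=0$. When $w_i$ is chosen, the vertex $w_{i+1}$ either enters the frontier at that step or has entered it before. In both cases $|\pi_{w_{i+1}}|\le|\pi_{w_i}|+1$. So $w_j$ is terminal and produces a success when it is chosen, a contradiction. Together with \eqref{eq:start} and \eqref{eq:end} this proves the proposition.
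\end{proof}

\begin{Prop}\label{prop:step}
Let $y$ be a threshold function with gap $\gamma$. Put $s:=1/2$ and $\Lambda:=8/\gamma^2$. Then \eqref{eq:step} holds with $\theta=\gamma^6/144^2$.
\end{Prop}

\begin{proof}
Put $\delta:=\gamma^3/144$, so that $\theta=\delta^2$. Let $F$ be an atom with $\psi(F)>\psi^+(F)$, and let $\nu$ be optimal for $(S,F)$. If $H(\nu|\nu^\circ)\ge2\delta^2$, then lemma \ref{lem:surgery}(a) gives
\[
 \psi(F)\le e^{-2\delta^2}\psi^-(F)\le(1-\delta^2)\,\psi^-(F)\,,
\]
as required. So assume that $H(\nu|\nu^\circ)<2\delta^2$.

\emph{The vertex $v$ is unlikely to be reached.} Let $R\in\cF_X$. The function $\Ind{R}\,g_v$ takes values in $[-\Lambda/2,\Lambda/2+1]$. Its mean under $\nu$ is at most $0$. Neither $R$ nor $T_v$ depends on $\sigma_v$, so its mean under $\nu^\circ$ equals $\frac12\EE_\nu[\Ind{R}(T_v-y_v)]$. By \eqref{eq:pinsker} and $\Lambda+1\le9/\gamma^2$,
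\begin{equation}\label{eq:unlikely}
 \forall\,R\in\cF_X:\qquad
 \EE_\nu[\Ind{R}(T_v-y_v)]\le2(\Lambda+1)\delta\le\frac\gamma8\,.
\end{equation}
If $v$ were terminal, then the choice $R=\Omega$ would contradict $1-y_v\ge\gamma$. So $v$ is not terminal. Let $u$, $R$ and $a=\nu(\sigma_u=1)$ be as in lemma \ref{lem:neighbour}.

\emph{The variable $\sigma_u$ is almost unbiased.} By \eqref{eq:Ra} we have $\nu(R)\le a$, so \eqref{eq:Rb} excludes $a=0$. Put $\mu:=\nu(\,\cdot\,|\sigma_u=1)$. By lemma \ref{lem:additive}, $\mu$ blocks $S$ and $W(\mu)=a\,\psi(F)$. By \eqref{eq:proportional} and lemma \ref{lem:surgery}(b),
\[
 (1-a)\,\psi(F)=\psi(F\cap\{\sigma_u=0\})\ge a\,\psi(F)\,.
\]
Hence $a\le1/2$, and both terms on the right-hand side of \eqref{eq:Rb} are non-negative. Each of them is therefore less than $\nu(R)\le a$. This gives
\begin{equation}\label{eq:a}
 \nu(R)>y_u\,a
 \qquad\text{and}\qquad
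 2a>\frac{\Lambda}{\Lambda+1}=\frac1{1+\gamma^2/8}\,.
\end{equation}
In particular $a\ge1/4$.

\emph{The edge $uv$ is closed too often.} By \eqref{eq:Ra}, followed by \eqref{eq:unlikely}, \eqref{eq:a} and \eqref{eq:gap},
\begin{align*}
 \nu(\sigma_u=1,\,Y_{uv}=0)
 &\ge\nu(R\cap\{T_v=0\})\\
 &=(1-y_v)\,\nu(R)-\EE_\nu[\Ind{R}(T_v-y_v)]\\
 &\ge(q_{uv}+\gamma)\,a-\gamma/8\,.
\end{align*}
Dividing by $a\ge1/4$ gives $\beta:=\mu(Y_{uv}=0)\ge q_{uv}+\gamma/2$. By \eqref{eq:binary}, $D(\beta\|b)\ge\gamma^2/2$ for every $b\le q_{uv}$.

\emph{Conclusion.} Split $F$ according to the value of $\sigma_u$. On the first part use that $\mu$ blocks $S^-$, and on the second part use lemma \ref{lem:surgery}(c):
\begin{align*}
 \psi^-(F)
 &=\psi^-(F\cap\{\sigma_u=1\})+\psi^-(F\cap\{\sigma_u=0\})\\
 &\ge a\,\psi(F)\bigl(1+e^{\gamma^2/2}\bigr)
 \ge\frac{1+\gamma^2/4}{1+\gamma^2/8}\,\psi(F)\,.
\end{align*}
The last step uses \eqref{eq:a}. As $\gamma\le1/4$, it follows that $\psi(F)\le(1-\gamma^2/9)\,\psi^-(F)\le(1-\theta)\,\psi^-(F)$.
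\end{proof}

Lemma \ref{lem:thresholds} and propositions \ref{prop:explore} and \ref{prop:step} prove \eqref{eq:dom} on finite graphs, hence on all graphs. The gap $\gamma=p-3/4$ gives the first lower bound in \eqref{eq:main}. The gap $\gamma=(1-\lambda^{-1/2})^2/4$ gives \eqref{eq:inhom}, because $4^6\cdot144^2<10^8$. A margin passes to subgraphs, so theorem \ref{thm:inhom} is proved.

\section{The high density case}
\label{sec:high}

We now prove the second lower bound in \eqref{eq:main}, by a different choice of the three parameters. Let $p$ be constant. The bound is negative for $e^{-4}\le q\le1/4$, so we may assume that $0<q<e^{-4}$. Put
\begin{equation}\label{eq:highparameters}
 \ell:=\tfrac12\log\tfrac1q>2\,,\qquad
 s:=1-e^{-\ell}\,,\qquad
 y\equiv\Lambda:=\frac1{s\ell}\,.
\end{equation}
Then \eqref{eq:g} becomes $g_v=\sigma_vT_v-1/\ell$, and \eqref{eq:Rb} becomes $\nu(R)>1/\ell$.

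\begin{Prop}\label{prop:high}
With the parameters \eqref{eq:highparameters}, the implication \eqref{eq:step} holds with $1-\theta=4q^{1/4}\log(1/q)$.
\end{Prop}

\begin{proof}
Let $F$ be an atom with $\psi(F)>\psi^+(F)$, and let $\nu$ be optimal for $(S,F)$. If $v$ is terminal, put $R:=\Omega$. Otherwise take $u$ and $R$ from lemma \ref{lem:neighbour}. Put $\mu:=\nu(\,\cdot\,|R)$. By lemma \ref{lem:additive}, $\mu$ blocks $S$ and $W(\mu)\ge\psi(F)/\ell$. The blocking condition at $v$ gives
\begin{equation}\label{eq:highblock}
 \mu(\sigma_vT_v=0)\ge1-1/\ell\,.
\end{equation}
Put $\alpha:=\mu(\sigma_v=0)$. By \eqref{eq:dpi} and \eqref{eq:binary} we have $H(\mu|\mu^\circ)\ge D(\alpha\|e^{-\ell})\ge\alpha\ell-\log2$. Lemma \ref{lem:surgery}(a) yields
\begin{equation}\label{eq:highone}
 \psi^-(F)\ge W(\mu^\circ)\ge\frac{e^{\alpha\ell}}{2\ell}\,\psi(F)\,.
\end{equation}
We claim that
\begin{equation}\label{eq:highgoal}
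 \psi^-(F)\ge\frac{e^{\ell/2-1}}{\sqrt8\,\ell}\,\psi(F)\,.
\end{equation}
If $v$ is terminal, then $\alpha\ge1-1/\ell$ by \eqref{eq:highblock}, and \eqref{eq:highone} suffices.

Otherwise put $\beta:=\mu(Y_{uv}=0)$. By \eqref{eq:Ra} and \eqref{eq:highblock} we have $\alpha+\beta\ge1-1/\ell$. The measure $\mu^\circ$ blocks $S^-$, is carried by $F\cap\{\sigma_u=1\}$ and closes $uv$ with probability $\beta$. Apply lemma \ref{lem:surgery}(c) to it. We have $(1-s)/s\ge e^{-\ell}$, and $D(\beta\|b)\ge2\beta\ell-\log2$ for $b\le q$. Hence
\begin{equation}\label{eq:hightwo}
 \psi^-(F)\ge\frac{e^{(\alpha+2\beta-1)\ell}}{4\ell}\,\psi(F)\,.
\end{equation}
The geometric mean of \eqref{eq:highone} and \eqref{eq:hightwo} gives \eqref{eq:highgoal}, since $(\alpha+\beta-\frac12)\ell\ge\ell/2-1$. Finally,
\[
 \sqrt8\,\ell\,e^{1-\ell/2}=\sqrt2\,e\,q^{1/4}\log\tfrac1q\le4q^{1/4}\log\tfrac1q\,.\qedhere
\]
\end{proof}

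Whenever this $\theta$ is positive, proposition \ref{prop:explore} shows that $\thw(p)\ge\theta$. This completes the proof of theorem \ref{thm:main}.

\section{Trees are not extremal}
\label{sec:trees}

A tree with branching number $1/t$ has $\psite=t$ \cite{Lyons}. Balister \& Bollob\'as \cite{BB} showed that such a tree has
\begin{equation}\label{eq:tree}
 \pmax=\begin{cases}3/4&\text{if }t\le1/2\,,\\ 1-t(1-t)&\text{if }t\ge1/2\,.\end{cases}
\end{equation}
Since theorem \ref{thm:inhom} involves only paths, one might expect \eqref{eq:tree} to be the best function $\Phi$ in corollary \ref{cor:pmax}. It is not. The bound in the next proposition exceeds \eqref{eq:tree} for every $t\in(0,1)$.

\begin{Prop}\label{prop:trees}
For every $t\in(0,1)$ there is a connected, locally finite graph $G$ with $\psite(G)\le t$ and $\pmax(G)\ge(3+t^2)/4$.
\end{Prop}

\begin{proof}
Take the spherically symmetric tree with $k_n:=2^{\lfloor n\log_2(1/t)\rfloor}$ vertices at depth $n$. Its branching number is $1/t$, so its site percolation threshold is $t$ \cite{Lyons}. Call its vertices \emph{hubs}. To obtain $G$, replace each edge between depths $n-1$ and $n$ by a \emph{bundle} of $N_n$ internally disjoint paths of length $2n$. Choose the $N_n$ so large that $\sum_nk_n(1-t^{2n})^{N_n}<\infty$.

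Let $\theta>t$. By the Borel--Cantelli lemma, almost surely all but finitely many bundles contain a path with $\eta=1$ on its inner vertices. An infinite open ray of hubs then yields an infinite cluster in $G$. Hence $\psite(G)\le t$.

Now let $3/4\le p<(3+t^2)/4$. By \eqref{eq:z} there is an $\ell$ with $1-2z_\ell<t$. Around each hub of depth at least $\ell$, the first $\ell$ edges of the incident paths form an $\ell$-spider. Call the legs towards the root left and the others right. These spiders are edge-disjoint. Put independent copies of the fields of lemma \ref{lem:spider} on them, and independent Bernoulli$(p)$ variables on the remaining edges. The result lies in $\Strong(p)$.

An infinite cluster contains an infinite self-avoiding open path. Such a path eventually follows a ray of hubs away from the root. At every sufficiently deep hub of this ray it runs through an entirely open left leg and an entirely open right leg. These events are independent for different hubs. So the probability that they occur along some ray at all depths from $m\ge\ell$ to $n$ is at most $k_n(1-2z_\ell)^{n-m}$. For each $m$ this tends to $0$ as $n\to\infty$. Hence there is almost surely no infinite cluster, and $\pmax(G)\ge p$.
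\end{proof}

\end{document}
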